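\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\crv}{cr}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\CHAR}{char}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
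\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title[The main conjecture with arbitrary ramification]
{The Equivariant Main Conjecture for Abelian Fields with Arbitrary Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the ramification hypothesis from Witte's form of the equivariant
main conjecture for abelian number fields, for every prime $p$. The Iwasawa
complex is then no longer perfect. We show that Cramer's rule, applied to
this complex, produces exactly the cyclotomic elements, and we compute the
Fitting ideal of its second cohomology module. For odd $p$ we deduce the
Fitting ideal of the $p$-class group of every real abelian field outside the
component of the trivial character.
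\end{abstract}
\maketitle

\section*{Introduction}

The main conjecture for abelian fields, proved by B.~Mazur and A.~Wiles
\cite{MW}, compares the class groups in a cyclotomic tower with Stickelberger
elements and with cyclotomic units, one character at a time. D.~Burns and
C.~Greither \cite{BG} proved a version over the whole Iwasawa algebra.
Building on work of A.~Huber and G.~Kings \cite{HK}, M.~Witte \cite{Wi}
extended it to triples $(K_\infty,\rho,U)$. Here $K_\infty$ is the cyclotomic
$\Z_p$-extension of an abelian field, $\rho$ is a character of $G_\Q$ with
values in the valuation ring $\OO$ of a finite extension of $\Q_p$, and $U$
is open in $\Spec\Z[1/p]$. He assumes that $p$ is odd and that no prime of
$U$ has ramification index divisible by $p$ in $K_\infty/\Q$.

The second assumption excludes the most natural scheme, $U=\Spec\Z[1/p]$, as
soon as $K_\infty$ contains $\Q(\mu_\ell)$ for a prime $\ell\equiv1\bmod p$.
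Without it, the Iwasawa complex is in general not perfect over
$\Omega=\OO[[\Gal(K_\infty/\Q)]]$, so it has no characteristic ideal, and the
cyclotomic elements do not form a cyclic module.

M.~Flach \cite{Fl1,Fl2} has treated $p=2$. Over totally real base fields the
equivariant conjecture was proved by J.~Ritter and A.~Weiss \cite{RW} and by
M.~Kakde \cite{Kak} when $\mu=0$, and by H.~Johnston and A.~Nickel \cite{JN}
for all abelian extensions. These theorems also concern perfect complexes,
with the ramified primes taken out. The ramified primes have been put back
for modules governed by Stickelberger elements, see
\cite{Ku,KM,Kat,GKK,DK,AK}. Much less is known on the side of the cyclotomic
units. Fitting ideals of class groups have been studied for prime power
conductor \cite{CG} and for degree prime to $p$ \cite{Oh}. D.~Burns,
M.~Kurihara and T.~Sano \cite{BKS} compute them for Selmer modules with the
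ramified primes removed, and for class groups in special cases. We know of no
formula that allows arbitrary ramification.

In this article we prove a main conjecture for all triples. Its statement has
three ingredients.

First, we take cohomology relative to the real place. This gives a complex
$\RG_+(U,\Omega)$ of generic rank one. If $p$ is odd or $K_\infty$ is
imaginary, its second cohomology module is that of Witte's complex.

Second, we attach to any complex $C$ with top degree $2$ a submodule
$\Cr(C)\subset H^1C$. It is generated by the cocycles that Cramer's rule
produces from a free resolution of $C$. For the complexes of \cite{Wi} it
carries the same information as the characteristic ideal.

Third, let $\Sigma\subset U$ be a finite set containing the primes of $U$
that ramify in $K_\infty$ or in $\rho$. For $J\subset\Sigma$, the principal
roots of the numbers $1-\zeta$ of level prime to $J$ define a Kummer cocycle
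$z_J$. It contains both the cyclotomic element and the $L$-element of that
level. Reducing these roots modulo a prime above $\ell\in\Sigma-J$ gives a
group ring element $t_{J,\ell}$. We write $\fn_J\subset\Omega$ for the
product of the ideals of inertia invariants at the primes in $J$.

\begin{thm}[see Theorem \ref{thm:main}]\label{thm:intro}
Let $p$ be any prime and $(K_\infty,\rho,U)$ any triple. Put
$\mathcal Z=\sum_{J\subset\Sigma}\fn_Jz_J$.
\begin{description}
\item[(i) Vanishing of the $\mu$-invariant] The modules $H^2_+(U,\Omega)$ and
$H^1_+(U,\Omega)/\mathcal Z$ vanish at every prime of codimension $1$ of
$\Omega$ that contains $p$.
\item[(ii) Main conjecture] $\Cr\RG_+(U,\Omega)=\mathcal Z$.
\item[(iii) Fitting ideal] $\Fitt_\Omega H^2_+(U,\Omega)$ is generated by the
values of the cocycles in $\mathcal Z$ and by the ideals $\fn_Jt_{J,\ell}$.
\end{description}
Parts \textup{(ii)} and \textup{(iii)} also hold with $K_\infty$ replaced by
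any abelian number field.
\end{thm}

Under Witte's assumptions, (i) and (ii) are his theorem
(Remark~\ref{rem:witte}). Part (iii) also detects finite modules, which
characteristic ideals cannot do. For odd $p$, on the components where the
representation is even, (iii) is a formula of the known type quoted above.
The new cases are the odd components and the prime $2$, where the two
parities cannot be separated. At finite level we obtain the Fitting ideals of
the even $K$-groups of rings of integers (Corollary~\ref{cor:K}).

The method extends to $U=\Spec\Z$, where it has an elementary meaning. Let
$K$ be a real abelian field with Galois group $G$. Choose prime ideals
$\fq_1,\dots,\fq_s$, above distinct completely split primes, that generate
$\Cl_K$ over $\Z[G]$. Let $\alpha_0,\dots,\alpha_s\in K^\times$ have divisors
$(\alpha_i)=\prod_k\fq_k^{a_{ik}}$ with $a_{ik}\in\Z[G]$, and let $\Delta_i$
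be the minor of $(a_{ik})$ that omits row $i$. Then
$\prod_i\alpha_i^{(-1)^i\Delta_i}$ is a unit. We call it a \emph{Cramer
unit}.

\begin{thm}[see Theorem \ref{thm:class}]\label{thm:intro2}
Let $p$ be odd and let $R$ be a local factor of $\Z_p[G]$ other than that of
the trivial character. In $R\otimes\OO_K^\times$ the Cramer units generate an
explicit group of cyclotomic units. For $K=\Q(\mu_f)^+$ it is the group of all
cyclotomic units. Moreover, $\Fitt_R(R\otimes\Cl_K)$ is generated by the
images of this group under all linear forms, by the ideals
$\fn_Jt_{J,\ell}$, and by the Fitting ideal of the Galois group of the
maximal abelian $p$-ramified pro-$p$ extension of $K$.
\end{thm}

The last of these ideals is described by $p$-adic $L$-functions \cite{GKK}.
The exclusion of the trivial character is necessary: we show in
Proposition~\ref{prop:trivial} that both assertions can fail there. We do not
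determine the Fitting ideal of the full class group on that component, or for
$p=2$. Theorem~\ref{thm:intro} has no such exceptions.

Our proof takes the classical main conjecture, the Theorem of
Ferrero-Washington and Witte's theorem as input. They show that over the
unramified locus the cyclotomic cocycle is the vector of maximal minors of a
presentation matrix. We then arrange this matrix so that each ramified prime
contributes one row, namely the tame relation between Frobenius and inertia.
All minors of a free resolution of the non-perfect complex can be read off
from this form. Maximal minors of perfect complexes are used in the same way
in \cite{BKS}. The sum over $J$ goes back to W.~Sinnott \cite{Si}, and its
counterpart in rank zero appears in \cite{Ku,DK}.

Section~\ref{sec:cramer} contains the linear algebra. The complex is defined
in Section~\ref{sec:cohomology} and its local factors are studied in
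Section~\ref{sec:local}. Section~\ref{sec:cocycles} introduces $z_J$ and
$t_{J,\ell}$. The two theorems are proved in Sections~\ref{sec:main}
and~\ref{sec:class}.

\section{Cramer Modules}\label{sec:cramer}

In this section $R$ is a commutative noetherian local ring. Finite products
of such rings are treated factor by factor. A complex written as $[M\to N]$
lies in degrees $1$ and $2$. The \emph{fibre} of a morphism is its cone
shifted by $-1$, and $\Fitt$ is the initial Fitting ideal.

Let $C$ be a complex whose cohomology modules are finitely generated and
vanish in degrees $>2$. Choose a quasi-isomorphism $F\to C$, where each $F^i$
is free of finite rank and $F^i=0$ for $i>2$. Identify $F^2$ with $R^s$. For
$x_0,\dots,x_s\in F^1$ put
$$
\crv(x_0,\dots,x_s)=\sum_{i=0}^s(-1)^i
\det(dx_0,\dots,\widehat{dx_i},\dots,dx_s)\,x_i .
$$
This is a differential of the complex of Buchsbaum and Rim \cite{BR}. If $h$
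is a linear form on $F^1$, then $h(\crv(x_0,\dots,x_s))$ is the determinant
of the vectors $(h(x_i),dx_i)$. Taking for $h$ the coordinates of $d$, we see
that $\crv(x_0,\dots,x_s)$ is a cocycle.

\begin{defn}
The \emph{Cramer module} $\Cr(C)\subset H^1C$ is the submodule generated by
the classes of all $\crv(x_0,\dots,x_s)$.
\end{defn}

\begin{lem}\label{lem:cramer}\
\begin{enumerate}
\item $\Cr(C)$ does not depend on $F$.
\item $\Fitt(H^2C)\cdot H^1C\subset\Cr(C)$.
\item Let $C=[R^{s+1}\to R^s]$. Let $y\in H^1C$ be such that the cone $C/Ry$
of $y\colon R[-1]\to C$ is a torsion complex. Then
$\Cr(C)=\CHAR(C/Ry)\,y$, where $\CHAR$ is the characteristic ideal of
\cite[\S1]{Wi}.
\end{enumerate}
\end{lem}
\begin{proof}
Every $F$ is the sum of the minimal resolution of $C$ and of complexes
$R\xrightarrow{1}R$. Let us add one such summand, with basis vector $e$ in
degree $1$. If it lies in degrees $0$ and $1$, the new Cramer vectors are
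multiples of the coboundary $e$. If it lies in degrees $1$ and $2$, then
$\crv(x_0,\dots,x_s,e)=\pm\crv(x_0,\dots,x_s)$, and $\crv$ vanishes on any
$s+2$ elements of the old $F^1$. This proves (i).

For (ii), take for $x_0$ a cocycle. In (iii), $C/Ry$ is the complex
$R\to R^{s+1}\to R^s$. Its inverse determinant is generated by the ratio of
the vector of signed maximal minors to $y$.
\end{proof}

We now describe the complexes that will occur. Let $\Sigma$ be a set of $r$
elements, and let $P$ be a free module with a basis of $s+1$ elements.
Suppose we are given $\alpha\colon P\to R^{s-r}$ and, for each
$\ell\in\Sigma$, elements $a_\ell,b_\ell\in R$ and linear forms
$v_\ell,\phi_\ell\in P^*$. Put
\begin{gather*}
u_\ell=b_\ell v_\ell+a_\ell\phi_\ell,\\
C_0=[P\xrightarrow{(\alpha,(u_\ell))}R^{s-r}\oplus R^\Sigma],\qquad
D_\ell=[R/a_\ell\xrightarrow{b_\ell}R/a_\ell].
\end{gather*}
The form $v_\ell$ and the $\ell$-th coordinate define a morphism
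$C_0\to D_\ell$. Let $C$ be the fibre of $C_0\to\bigoplus D_\ell$. Then
$H^1C\subset H^1C_0\subset P$.

Define $w_\emptyset\in P$ by $h(w_\emptyset)=\det(h,\alpha,(u_\ell))$ for
$h\in P^*$. For $J\subset\Sigma$ define $w_J$ in the same way, with $v_\ell$
in the place of $u_\ell$ for $\ell\in J$. For $\ell\notin J$, linearity of
the determinant gives
\begin{equation}\label{eq:w}
w_J\equiv b_\ell w_{J\cup\ell}\bmod a_\ell P,\qquad
\phi_\ell(w_J)=b_\ell\,\phi_\ell(w_{J\cup\ell}).
\end{equation}
Put $\fn_\ell=\Ann_R(a_\ell)$ and $\fn_J=\prod_{\ell\in J}\fn_\ell$.

\begin{prop}\label{prop:algebra}
The complex $C$ is acyclic outside degrees $1$ and $2$, and
\begin{align*}
\Cr(C)&=\sum_J\fn_Jw_J,\\
\Fitt(H^2C)&=\sum_{h\in P^*}h(\Cr(C))
+\sum_J\sum_{\ell\notin J}\fn_J\,\phi_\ell(w_{J\cup\ell}).
\end{align*}
\end{prop}
\begin{proof}
The last differential of the fibre is surjective. Passing to its kernel, we
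find
$$
C\simeq\Big[P\To R^{s-r}\oplus\bigoplus_\ell M_\ell\Big],\quad
M_\ell=\{(x,y)\in R\oplus R/a_\ell: x\equiv b_\ell y\}.
$$
The module $M_\ell$ is generated by $(a_\ell,0)$ and $(b_\ell,1)$. In these
generators the map $P\to M_\ell$ is $(\phi_\ell,v_\ell)$. A pair
$(\beta,\gamma)$ is a relation between them if and only if
$\gamma=a_\ell\gamma'$ with $a_\ell(\beta+b_\ell\gamma')=0$. So the module
$B_\ell\subset R^2$ of relations is generated by
$$
(-b_\ell,a_\ell)\qquad\text{and}\qquad(\nu,0),\quad\nu\in\fn_\ell .
$$
Note that any two elements of $B_\ell$ have determinant zero.

Resolving each $M_\ell$, we obtain a free resolution $F$ of $C$ with
$F^2=R^{s-r}\oplus\bigoplus R^2$, of rank $s+r$, and
$F^1=P\oplus\bigoplus F_\ell$. Here the basis of $F_\ell$ maps to generators
of $B_\ell$ of the two kinds above. The identification $H^1F=H^1C$ is induced
by the projection to $P$.

Consider a Cramer vector formed from $s+r+1$ basis vectors of $F^1$, and
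apply $h\in P^*$ to it. The resulting determinant vanishes if two of the
vectors belong to the same $F_\ell$. So we must use the whole basis of $P$
and one vector from each $F_\ell$. Expansion along a column $(\beta,\gamma)$
replaces the two rows $\phi_\ell,v_\ell$ by
$\pm(\gamma\phi_\ell-\beta v_\ell)$, which is $\pm u_\ell$ or
$\pm\nu v_\ell$. This gives the first formula.

A nonzero maximal minor of $F^1\to F^2$ has $s+r$ columns, again at most one
from each $F_\ell$. Either it omits one basis vector of $P$, or it uses all
of them and has no column from exactly one $F_\ell$. The same expansion turns
these two kinds of minors into the two sums of the second formula.
\end{proof}

\section{Iwasawa Cohomology Relative to the Real Place}\label{sec:cohomology}

Let $p$ be any prime. We regard $\overline\Q$ as a subfield of $\mathbb C$,
and write $\gamma_\infty$ for the complex conjugation and $\varepsilon$ for
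the $p$-adic cyclotomic character. Put $\zeta_n=e^{2\pi i/n}$ and
$G_n=\Gal(\Q(\zeta_n)/\Q)$, and let $\sigma_a\zeta_n=\zeta_n^a$. For $m$
prime to $p$ set
$$
\Lambda=\Lambda_m=\varprojlim_k\Z_p[G_{mp^k}],\qquad V=\Spec\Z[1/mp].
$$
The ring $\Lambda$ is a finite product of reduced local Cohen-Macaulay rings
of dimension $2$. Let $\psi\colon G_\Q\to\Lambda^\times$ be the character
$\psi(g)=\varepsilon(g)g^{-1}$. We let $G_\Q$ act on every $\Lambda$-module
through $\psi$.

A \emph{coefficient ring} is a finite commutative $\Lambda$-algebra. The
basic example is $\Omega=\OO[[\Gal(L/\Q)]]$, where $L$ is an abelian number
field or its cyclotomic $\Z_p$-extension. Given $\rho$, choose $m$ such that
$\Q(\mu_{mp^\infty})$ contains $L$ and the field cut out by $\rho$, and map
$\Lambda$ to $\Omega$ by $g\mapsto\varepsilon(g)\rho(g)^{-1}g$. Then $g$ acts
on $\Omega$ by $\rho(g)g^{-1}$, which is the representation used in
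\cite{Wi}. After enlarging $m$, any nonempty open
$U\subset\Spec\Z[1/p]$ has the form $U=V\cup\Sigma$, where $\Sigma$ is a set
of prime divisors of $m$.

\begin{defn}
Let $M$ be a finitely generated $\Lambda$-module and $j\colon V\to U$ the
inclusion. We write $\RG(U,M)$ for the continuous \'etale cohomology of
$j_*M$, and $\RG_+(U,M)$ for the fibre of $\RG(U,M)\to\RG(\RR,M)$.
\end{defn}

Thus $\RG(U,\Omega)$ is the Iwasawa complex of \cite[\S3]{Wi}. If $p$ is odd
or $L$ is imaginary, then $H^i(\RR,\Omega)=0$ for $i>0$. In that case
$H^2_+(U,\Omega)=H^2(U,\Omega)$, and there is an exact sequence
\begin{equation}\label{eq:plus}
0\to H^0(U,\Omega)\to H^0(\RR,\Omega)\to H^1_+(U,\Omega)\to H^1(U,\Omega)\to0 .
\end{equation}

\begin{prop}\label{prop:perfect}
On each local factor of $\Lambda$ the following holds.
\begin{enumerate}
\item There is a complex $[P\xrightarrow{A}P']$ of free modules, of ranks
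$s+1$ and $s$, such that $\RG_+(V,M)\simeq[P\otimes M\to P'\otimes M]$
naturally in $M$.
\item $H^1_+(V,M)$ is the module of continuous cocycles
$x\colon\pi_1(V)\to M$ with $x(\gamma_\infty)=0$.
\item The cokernel of $A$ is finitely generated over $\Z_p$.
\end{enumerate}
\end{prop}
\begin{proof}
On $V$, \'etale cohomology is the cohomology of $\pi_1(V)$
\cite[II.2.9]{Mi}. A class in $H^1_+$ is a cocycle together with a
trivialisation at $\gamma_\infty$. There is a unique way to make the
trivialisation zero by adding a coboundary. This proves (ii).

Let $M$ be finite. Restriction to $\RR$ is injective on $H^0$, surjective on
$H^2$, and bijective in degrees $\ge3$ \cite[I.4.10, I.4.16]{Mi}. So
$H^i_+(V,M)=0$ for $i\ne1,2$. Since $H^1(\RR,M)$ and $H^2(\RR,M)$ have the
same order, the Euler characteristic formula \cite[I.5.1]{Mi} gives
$\#H^1_+=\#M\cdot\#H^2_+$. By passage to the limit, the cohomology of a
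finitely generated $M$ is finitely generated and lies in degrees $1$ and $2$.

Let $F$ be a minimal free resolution of the cochain complex
$\RG_+(V,\Lambda)$. The natural map $F\otimes M\to\RG_+(V,M)$ is a
quasi-isomorphism for free $M$. Descending induction on the degree shows that
it is one for all $M$. Taking for $M$ the residue field gives the ranks in
(i).

By Kummer theory, $H^2(V,\Lambda)$ is built from a quotient of the limit of
the $p$-class groups of the fields $\Q(\mu_{mp^k})$ and from a submodule of
a finite sum of copies of $\Z_p$. So (iii) follows from the Theorem of
Ferrero-Washington \cite{FW}.
\end{proof}

Let $X$ be the cokernel of the transpose $A^t\colon P'^*\to P^*$. Then
$H^1_+(V,M)=\Hom(X,M)$. By Yoneda's lemma, evaluation of cocycles at
$g\in G_\Q$ is given by an element $[g]\in X$. These elements generate $X$,
since a homomorphism that kills all of them is the zero cocycle. Hence, for a
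local coefficient ring $R$ and $x\in H^1_+(V,R)\subset P\otimes R$, we have
an equality of ideals
\begin{equation}\label{eq:values}
(h(x):h\in P^*)=(x(g):g\in G_\Q).
\end{equation}

\section{Local Factors}\label{sec:local}

For each $\ell\mid m$ fix a place $\mathfrak L$ of $\overline\Q$ above
$\ell$. Let $\fa_\ell\subset\Lambda$ be generated by the elements $\sigma-1$
with $\sigma$ in the inertia group. For a set $J$ of such primes put
$\fa_J=\sum_{\ell\in J}\fa_\ell$, and let $m_J$ be the part of $m$ prime to
$J$. Then $\Lambda/\fa_J=\Lambda_{m_J}$.

Let $\tau_\ell$ generate a Sylow pro-$p$ subgroup of the inertia group at
$\mathfrak L$. By the Frattini argument there is a lift $\varphi_\ell$ of the
arithmetic Frobenius with
$\varphi_\ell\tau_\ell\varphi_\ell^{-1}=\tau_\ell^\ell$. Evaluation at
$\tau_\ell$ identifies the first cohomology of inertia in $M$ with
$M/\fa_\ell M$, and Frobenius acts on it by
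$\ell^{-1}\psi(\varphi_\ell)=\sigma_\ell^{-1}$. The triangle
$j_*\to\mathbf Rj_*\to\mathbf R^1j_*[-1]$ therefore yields a natural triangle
\begin{equation}\label{eq:triangle}
\begin{gathered}
\RG_+(V\cup\Sigma,M)\To\RG_+(V,M)\To\bigoplus_{\ell\in\Sigma}D_\ell(M),\\
D_\ell(M)=[M/\fa_\ell M\xrightarrow{1-\sigma_\ell^{-1}}M/\fa_\ell M].
\end{gathered}
\end{equation}
We call the second arrow the residue morphism. On $H^1$ it sends $x$ to the
classes of the $x(\tau_\ell)$. On $H^2$ it is the restriction to
$\bigoplus H^2(\Q_\ell,M)$. This map is surjective, because $H^2(V,M)$ maps
onto the sum of the local $H^2$ over any set of places dividing $mp\infty$
that omits a finite place \cite[I.4.16]{Mi}.

For the rest of this section we replace $\Lambda$ by a local factor. If
$\fa_\ell=\Lambda$, then $D_\ell=0$. We assume that $\fa_\ell\ne\Lambda$ for
all $\ell\in\Sigma$. The image of inertia in $\Lambda^\times$ is then
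generated by $\psi(\tau_\ell)$, whose order divides $\ell-1$. Put
$$
a_\ell=\psi(\tau_\ell)-1,\qquad
N'_\ell=\sum_{i=1}^{\ell-1}\psi(\tau_\ell)^i,\qquad
b_\ell=\ell^{-1}\big(1+N'_\ell-\psi(\varphi_\ell)\big).
$$
Then $\fa_\ell=(a_\ell)$, $a_\ell N'_\ell=0$ and
$b_\ell\equiv1-\sigma_\ell^{-1}\bmod a_\ell$. Evaluating a cocycle on
$\varphi_\ell\tau_\ell=\tau_\ell^\ell\varphi_\ell$ gives the relation
\begin{equation}\label{eq:tame}
b_\ell[\tau_\ell]+a_\ell\,\ell^{-1}[\varphi_\ell]=0\quad\text{in }X.
\end{equation}

\begin{prop}\label{prop:rows}
The complex $[P\to P']$ and the residue morphism can be given the form
$C_0\to\bigoplus D_\ell$ of Section~\ref{sec:cramer}, with the above
$a_\ell,b_\ell$, in such a way that $v_\ell$ and $\phi_\ell$ map to
$[\tau_\ell]$ and $\ell^{-1}[\varphi_\ell]$ in $X$. For every local
coefficient ring $R$ over $\Lambda$, the complex $\RG_+(V\cup\Sigma,R)$ is
the fibre attached to the images of these data over $R$.
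\end{prop}
\begin{proof}
As $P$ and $P'$ are free, the residue morphism is represented by a map of
complexes. For each $\ell$ such that $b_\ell$ is a unit, add to $[P\to P']$
the acyclic complex $[\Lambda\xrightarrow{b_\ell}\Lambda]$ and map it onto
$D_\ell$ by reduction. Lift the component in degree $2$ to a map
$P'\to\Lambda^\Sigma$. This lift is surjective modulo the maximal ideal: the
new summands account for the $\ell$ with $b_\ell$ a unit, and surjectivity on
$H^2$ accounts for the others. So it is the projection to a set of
coordinates.

The corresponding row $u_\ell$ of $A$ satisfies
$u_\ell\equiv b_\ell v_\ell\bmod a_\ell$, where $v_\ell\in P^*$ is any lift
of the component in degree $1$. The description of the residue morphism on
$H^1$, applied to $M=X/a_\ell X$, shows that $v_\ell\equiv[\tau_\ell]$ in
$X/a_\ell X$. We may thus choose the lift so that it maps to $[\tau_\ell]$.
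Write $u_\ell=b_\ell v_\ell+a_\ell\phi_\ell$. Since $u_\ell$ vanishes in $X$,
relation \eqref{eq:tame} shows that $a_\ell$ kills the element
$\phi_\ell-\ell^{-1}[\varphi_\ell]$ of $X$.

We claim that every element of $X$ killed by $a_\ell$ lifts to an element of
$P^*$ killed by $a_\ell$. By Proposition~\ref{prop:perfect}(iii), the
cokernel of $A$ modulo $a_\ell$ is a torsion module over $\Lambda/a_\ell$. So
$A^t$ is injective modulo $a_\ell$. If $a_\ell h=A^ty$, it follows that
$y=a_\ell y'$, and $h-A^ty'$ is the required lift. We can therefore correct
$\phi_\ell$ without changing $a_\ell\phi_\ell$.

Finally, the residue morphism for $R$ is determined by its composite with
$\RG_+(V,\Lambda)\to\RG_+(V,R)$, by Proposition~\ref{prop:perfect}(i) and
adjunction. The last assertion now follows from the naturality of
\eqref{eq:triangle}.
\end{proof}

\section{Cyclotomic Cocycles}\label{sec:cocycles}

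The cocycles below are the classical Kummer cocycles of cyclotomic numbers.
For their relation to Bernoulli numbers compare \cite[\S3]{De}.

For a root of unity $\zeta\ne1$ put
$x_k(\zeta)=\exp(p^{-k}\log(1-\zeta))$, using the principal branch of the
logarithm. Define $\lambda(g,\zeta)\in\Z_p$ by
$$
g\big(x_k(g^{-1}\zeta)\big)=\zeta_{p^k}^{\lambda(g,\zeta)}x_k(\zeta)
\qquad(k\ge1).
$$
Suppose that $\zeta$ has order $n=\ell^en'$, where $\ell\ne p$ is prime,
$\ell\nmid n'$, $e\ge1$ and $n'>1$. Then $(1-\zeta)^{\ell^e}$ and
$1-\zeta^{\ell^e}$ are congruent units at $\mathfrak L$. So there is a unique
$\beta(\zeta)\in\Z_p$ with
$$
x_k(\zeta)^{\ell^e}/x_k(\zeta^{\ell^e})\equiv\zeta_{p^k}^{\beta(\zeta)}
\bmod\mathfrak L\qquad(k\ge1).
$$

\begin{defn}
For $n>1$, respectively for $n=\ell^en'$ as above, we define elements of
$\Z_p[G_n]$ by
$$
z_n(g)=\sum_{a\in(\Z/n)^\times}\lambda(g,\zeta_n^a)\sigma_a^{-1},\qquad
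t_{n,\ell}=\ell^{-e}\sum_{a\in(\Z/n)^\times}\beta(\zeta_n^a)\sigma_a^{-1}.
$$
\end{defn}

We have $\lambda(gh,\zeta)=\lambda(g,\zeta)+\varepsilon(g)\lambda(h,g^{-1}\zeta)$.
So $z_n$ is a cocycle for $\psi$. It is unramified outside $np$ and vanishes
at $\gamma_\infty$. Under Shapiro's lemma its class is the Kummer class of
$1-\zeta_n$. Let
$$
\xi_n=\sum_{0<a<n,\ (a,n)=1}\Big(\frac an-\frac12\Big)\sigma_a^{-1}
$$
be the Stickelberger element.

\begin{prop}\label{prop:cocycles}\
\begin{enumerate}
\item $(1-\sigma_{-1})z_n(g)=(\psi(g)-1)\xi_n$ for all $g$.
\item Let $N_\ell$ be the sum of the elements of $\ker(G_n\to G_{n'})$. For
$g$ in the decomposition group of $\mathfrak L$,
$$
(\psi(g)-1)t_{n,\ell}=z_n(g)-\ell^{-e}N_\ell z_{n'}(g).
$$
\item Let $q$ be a prime. The projection to level $n$ maps $z_{nq}$ to $z_n$
if $q\mid n$, and to $(1-\sigma_q^{-1})z_n$ otherwise. If $q\ne\ell$, the
same holds for $t_{nq,\ell}$ and $t_{n,\ell}$.
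\end{enumerate}
\end{prop}
\begin{proof}
Let $B$ be the function on $\Z/n$ with $B(a)=a/n-1/2$ for $0<a<n$. The
argument of $1-\zeta_n^a$ is $\pi B(a)$, so
$x_k(\zeta_n^a)/x_k(\zeta_n^{-a})=\exp(2\pi iB(a)/p^k)$. Applying $g$ gives
$$
\lambda(g,\zeta_n^a)-\lambda(g,\zeta_n^{-a})=\varepsilon(g)B(g^{-1}a)-B(a),
$$
which is (i). If $g$ fixes $\mathfrak L$, we may apply it to the congruence
that defines $\beta(g^{-1}\zeta)$. This gives
$$
\varepsilon(g)\beta(g^{-1}\zeta)-\beta(\zeta)
=\ell^e\lambda(g,\zeta)-\lambda(g,\zeta^{\ell^e}),
$$
which is (ii).

Principal logarithms satisfy $\sum_{\eta^q=\zeta}\log(1-\eta)=\log(1-\zeta)$.
If $\zeta$ has order $n$, then all $\eta$ have order $nq$, except for
$\eta=\sigma_q^{-1}\zeta$ when $q\nmid n$. This proves (iii) for $z$. The
assertion for $t$ follows from (ii), since
$\psi(\varphi_\ell)-1=\ell\varphi_\ell^{-1}-1$ is not a zero divisor in
$\Z_p[G_n]$.
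\end{proof}

Let $J$ be a set of prime divisors of $m$ and let $\ell\mid m_J$. Passing to
the limit over $n=m_Jp^k$, $k\ge1$, we obtain
$$
z_J\in H^1_+(V,\Lambda/\fa_J),\qquad t_{J,\ell}\in\Lambda/\fa_J .
$$
We write $z=z_\emptyset$. Its image $c\in H^1(V,\Lambda)$ is the usual
cyclotomic element. The $\xi_{mp^k}$ define an element $\xi$ of the total
ring of fractions $Q(\Lambda)$.

\begin{defn}
For a coefficient ring $R$ put $\fn_\ell=\Ann_R(\fa_\ell R)$ and
$\fn_J=\prod_{\ell\in J}\fn_\ell$. Multiplication by an element of $\fn_J$
maps $\Lambda/\fa_J$ to $R$. For $U=V\cup\Sigma$ we may therefore set
$$
\mathcal Z(U,R)=\sum_{J\subset\Sigma}\fn_Jz_J\subset H^1_+(V,R).
$$
\end{defn}

For $R=\Lambda$ and $U=\Spec\Z[1/p]$, this module is generated by the systems
$(1-\zeta_{dp^k})_k$ for all $d\mid m$, taken with their principal
logarithms.

\section{The Main Theorem}\label{sec:main}

We first state the known results that we use. Let $\fp$ be a prime of
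codimension $1$ of $\Lambda$, and write $H^i=H^i(V,\Lambda)$. If
$p\notin\fp$, then $\Lambda_\fp$ is a discrete valuation ring.
\begin{itemize}
\item[(a)] If $p\notin\fp$, then
$$
\length H^2_\fp=
\begin{cases}
\length(H^1/\Lambda c)_\fp&\text{if }1-\sigma_{-1}\in\fp,\\
\length H^1_\fp+\ord_\fp\xi&\text{if }1+\sigma_{-1}\in\fp.
\end{cases}
$$
\item[(b)] If $p$ is odd and $\fp$ contains $p$ and $1-\sigma_{-1}$, then $c$
generates $H^1_\fp$.
\item[(c)] If $p\in\fp$ and $\fq\subset\fp$ is a minimal prime containing
$1+\sigma_{-1}$, then $\xi/2$ is a unit of $(\Lambda/\fq)_\fp$.
\end{itemize}
Statement (a) is the classical main conjecture. For odd $p$, both (a) and (b)
are contained in \cite[Theorem~7.4]{Wi}. For $p=2$, (a) is the localisation
at $\fp$ of \cite[Theorem~5.2]{Fl1}, see also \cite{Gr,Fl2}. Statement (c) is
the analytic form of the Theorem of Ferrero-Washington \cite{FW},
\cite[\S\S7.2, 7.5]{Wa}, together with the fact that the Euler factors
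$1-\sigma_\ell^{-1}$ are units at $\fp$.

\begin{prop}\label{prop:unramified}
For every $p$ we have $\Cr\RG_+(V,\Lambda)=\Lambda z$.
\end{prop}
\begin{proof}
We work on one local factor. Let $w$ be the vector of signed maximal minors
of $A$. As $H^2$ is torsion, $z=\theta w$ for a unique
$\theta\in Q(\Lambda)$. Since $\Lambda$ is Cohen-Macaulay, it suffices to
show that $\theta$ is a unit at every $\fp$ of codimension $1$.

Let $p\notin\fp$. Then $(H^1_+)_\fp$ is free of rank one, and the index of
$w$ in it has the same length as $H^2_\fp$. If $1-\sigma_{-1}\in\fp$, then
\eqref{eq:plus} identifies $(H^1_+)_\fp$ with $H^1_\fp$ and $z$ with $c$. If
$1+\sigma_{-1}\in\fp$, then \eqref{eq:plus} reads
$$
0\To\Lambda_\fp\delta\To(H^1_+)_\fp\To H^1_\fp\To0,
\qquad\delta(g)=\psi(g)-1,
$$
and $z=\frac12\xi\delta$ by Proposition~\ref{prop:cocycles}(i). In both
cases (a) says that $z$ and $w$ have the same index.

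Let $p\in\fp$. Then $H^2_\fp=0$, so $w$ is a basis of $(H^1_+)_\fp$ and
$\theta\in\Lambda_\fp$. If $1+\sigma_{-1}\notin\fp$, then $p$ is odd and we
conclude by (b). Otherwise choose $\fq$ as in (c), and choose $g$ with
$\psi(g)-1\notin\fp$. Modulo $\fq$ we have $z(g)=(\psi(g)-1)\xi/2$. So
$z(g)=\theta w(g)$ is a unit at $\fp$, and hence so is $\theta$.
\end{proof}

\begin{thm}\label{thm:main}
Let $p$ be any prime, $R$ any coefficient ring, and $U=V\cup\Sigma$ for any
set $\Sigma$ of prime divisors of $m$. Then
$\mathcal Z=\mathcal Z(U,R)$ is contained in $H^1_+(U,R)$, and the following
holds.
\begin{enumerate}
\item Let $\fp$ be a non-maximal prime of $R$ that contains $p$. Then
$H^2_+(U,R)_\fp=0$ and $H^1_+(U,R)_\fp=\mathcal Z_\fp$.
\item $\Cr\RG_+(U,R)=\mathcal Z$.
\item We have
$$
\Fitt_RH^2_+(U,R)=\big(x(g):x\in\mathcal Z,\ g\in G_\Q\big)
+\sum_{J\subset\Sigma}\ \sum_{\ell\in\Sigma-J}\fn_Jt_{J,\ell}.
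$$
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $R$ is local, and we replace $\Lambda$ by the
corresponding local factor. Suppose that $\fa_\ell=\Lambda$ for some
$\ell\in\Sigma$. Then $D_\ell$, $\fn_\ell$ and $N_\ell$ vanish, and
$\psi(g)-1$ is a unit for some $g$ in the inertia group. By
Proposition~\ref{prop:cocycles}(ii), $t_{J,\ell}$ is a multiple of $z_J(g)$.
So nothing changes if we remove $\ell$ from $\Sigma$.

We may thus use the presentation of Proposition~\ref{prop:rows}. By
Proposition~\ref{prop:unramified} we can choose the basis of $P$ so that
$w_\emptyset=z$. We claim that for $J\subset\Sigma$ and $\ell\in\Sigma-J$,
\begin{equation}\label{eq:key}
w_J\equiv z_J\bmod\fa_JP,\qquad
\phi_\ell(w_{J\cup\ell})\equiv-t_{J,\ell}\bmod\fa_J .
\end{equation}

Put $b_J=\prod_{\ell\in J}b_\ell$. By \eqref{eq:w} and
Proposition~\ref{prop:cocycles}(iii), both $b_Jw_J$ and $b_Jz_J$ are
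congruent to $z$ modulo $\fa_J$. The image of $b_J$ in $\Lambda/\fa_J$ is
$\prod_{\ell\in J}(1-\sigma_\ell^{-1})$. This is not a zero divisor, because
each $\sigma_\ell$ has infinite order. The first congruence follows.

For the second, recall that $\psi(\varphi_\ell)-1=N'_\ell-\ell b_\ell$, that
$N'_\ell$ kills $\fa_\ell$, and that $\phi_\ell$ acts on cocycles as
$\ell^{-1}[\varphi_\ell]$. Using \eqref{eq:w} and the first congruence, we
find modulo $\fa_J$
\begin{align*}
(\psi(\varphi_\ell)-1)\,\phi_\ell(w_{J\cup\ell})
&=N'_\ell\,\phi_\ell(w_{J\cup\ell})-\ell\,\phi_\ell(w_J)\\
&\equiv\ell^{-1}N'_\ell\,z_{J\cup\ell}(\varphi_\ell)-z_J(\varphi_\ell).
\end{align*}
In our local factor $N_\ell=\ell^{e-1}N'_\ell$. By
Proposition~\ref{prop:cocycles}(ii), the last line is therefore
$-(\psi(\varphi_\ell)-1)t_{J,\ell}$. As $\psi(\varphi_\ell)-1$ is not a zero
divisor, \eqref{eq:key} is proved.

Now apply Proposition~\ref{prop:algebra} over $R$. Since $\fn_J$ kills
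$\fa_J$, the congruences \eqref{eq:key} and the equality \eqref{eq:values}
turn its two formulas into (ii) and (iii).

It remains to prove (i). The values of $z$ generate
$\Fitt_\Lambda H^2(V,\Lambda)$. By Proposition~\ref{prop:perfect}(iii), this
ideal lies in no non-maximal prime of $\Lambda$ that contains $p$. So (iii)
shows that $\Fitt_RH^2_+(U,R)$ is not contained in $\fp$. Both assertions of
(i) follow, the second by Lemma~\ref{lem:cramer}(ii).
\end{proof}

\begin{rem}\label{rem:witte}
Let $(K_\infty,\rho,U)$ satisfy the assumptions of \cite{Wi}. On each local
factor of $\Omega$, the ideal $\fa_\ell\Omega$ is zero or is generated by a
nonzero divisor. So the complex has a free resolution with two terms, and
$\mathcal Z=\Omega z_J$, where $J$ is the set of $\ell\in\Sigma$ with
$\fa_\ell\Omega=0$. If $\psi(\gamma_\infty)=-1$, then $\RG_+=\RG$ and $z_J$
is Witte's cyclotomic element. If $\psi(\gamma_\infty)=1$, then
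$\RG=\RG_+/\Omega\delta$, and $z_J$ is $-\frac12\delta$ times his
$L$-element. By Lemma~\ref{lem:cramer}(iii), part (ii) of the theorem is then
his equality of characteristic ideals.
\end{rem}

\begin{rem}
The elements $t_{J,\ell}$ cannot be omitted. Take $p=3$, $L=\Q(\mu_7)^+$,
$\rho=\varepsilon$ and $U=\Spec\Z[1/3]$. The field has class number one and a
single prime above $3$, so $H^2=0$. But $\fn_7$, $\fa_7$ and
$1-\sigma_7^{-1}$ lie in the maximal ideal, and hence so do all values of the
cocycles in $\mathcal Z$. Thus $t_{\emptyset,7}$ is a unit. This corresponds
to the fact that $3$ is not a cube modulo $7$.
\end{rem}

\begin{cor}\label{cor:K}
Let $L$ be an abelian number field with Galois group $G$, and let $n\ge2$. If
$p=2$, assume that $L$ is imaginary. Then the Fitting ideal of
$K_{2n-2}(\OO_L)\otimes\Z_p$ over $\Z_p[G]$ is the ideal of
Theorem~\ref{thm:main}\textup{(iii)} for $\rho=\varepsilon^n$ and
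$U=\Spec\Z[1/p]$.
\end{cor}
\begin{proof}
This group is $H^2(\OO_L[1/p],\Z_p(n))$ \cite[VI.8.2]{We}, which is
$H^2_+(U,\Z_p[G])$ by Shapiro's lemma.
\end{proof}

\section{Class Groups of Real Abelian Fields}\label{sec:class}

Let $p$ be odd and let $K$ be a real abelian field with Galois group $G$. Let
$R$ be a local factor of $\Z_p[G]$, and let $\bar\chi$ be the character by
which $G$ maps to its residue field. We take $\rho=\varepsilon$, so that
$\RG_+=\RG$. Put
$$
\mathcal P=R\otimes_{\Z[G]}[K^\times\to\Div_K],\qquad
E=H^1\mathcal P=R\otimes_{\Z[G]}\OO_K^\times .
$$
The subcomplex supported on the conjugates of $\fq_1,\dots,\fq_s$, chosen as
in the introduction, is quasi-isomorphic to $\mathcal P$. So
$\Cr(\mathcal P)$ is generated by the Cramer units. Let $\mathfrak X$ be the
$R$-component of the Galois group of the maximal abelian pro-$p$ extension of
$K$ unramified outside $p$.

Let $n$ be the least common multiple of $p$ and the conductor of $K$, and let
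$S$ be the set of its prime divisors. We define $\fa_p$ and $\fn_p$ as for
the other primes. For $J\subsetneq S$ let $I_J\subset G$ be generated by the
inertia groups $I_\ell$, $\ell\in J$. Let $\mathcal C$ be the $R$-module
generated by the numbers
$$
N_{\Q(\zeta_{n_J})/K^{I_J}}(1-\zeta_{n_J})^{d_J},\qquad
d_J=\frac{\prod_{\ell\in J}\#I_\ell}{\#I_J}.
$$
The ideal $\fn_\ell$ is generated by the sum of the elements of $I_\ell$. So
Kummer theory identifies $\mathcal C$ with $\sum_J\fn_Jz_{n_J}$. For
$K=\Q(\mu_f)^+$ each $d_J$ is $1$ or $2$, and $\mathcal C$ is generated by
all cyclotomic numbers.

\begin{thm}\label{thm:class}
Assume that $\bar\chi\ne1$. Then $\Cr(\mathcal P)=\mathcal C$ and
$$
\Fitt_R(R\otimes\Cl_K)=\sum_{h\in\Hom_R(E,R)}h(\mathcal C)
+\sum_{J,\ell}\fn_Jt_{n_J,\ell}+\Fitt_R\mathfrak X .
$$
The second sum runs over $J\subset S$ and $\ell\in S-J$ with $\ell\ne p$ and
$J\cup\ell\ne S$. Moreover, $\Fitt_R(R\otimes\Cl_K)$ annihilates
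$E/\mathcal C$.
\end{thm}
\begin{proof}
The last assertion follows from the first by Lemma~\ref{lem:cramer}(ii). We
prove the other two in four steps.

\emph{The local factor at $p$.} Define $D_p(M)$ by the formula in
\eqref{eq:triangle}. Local duality, applied to the inclusion of the
unramified cohomology of $M^\vee(1)$, gives a natural morphism
$\RG(\Q_p,M)\to D_p(M)$. It is surjective on $H^1$ and bijective on $H^2$.
For $M=R$ its kernel on $H^1$ consists of the local units, by local class
field theory. So the fibre of $\RG(\Z[1/p],R)\to D_p(R)$ is the $R$-component
of the $p$-completion of $\RG(\OO_K,\mathbb G_m)[-1]$. Apart from groups
killed by $2$, the only cohomology of $\mathbb G_m$ in degrees $\ge2$ is
$H^3=\Q/\Z$, with trivial action \cite[II.2.1]{Mi}. As $\bar\chi\ne1$, the
fibre is $\mathcal P$.

In the presentations used below, $(P\otimes R)/E$ is free over $\Z_p$, since
$R$ and the $R/\fa_\ell R$ are. As $R$ is a factor of a group ring, every
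linear form on $E$ then extends to $P\otimes R$. So we need not distinguish
between linear forms on these two modules.

\emph{The case that $\bar\chi$ is nontrivial on the decomposition group at
$p$.} Then $D_p(R)$ is acyclic, and Theorem~\ref{thm:main} applies to
$\mathcal P$. Either $\fn_p=0$, or $1-\sigma_p^{-1}$ is a unit. By
Proposition~\ref{prop:cocycles}(iii), the terms with $p\in J$ are therefore
redundant. So is $\Fitt\mathfrak X$, because $\mathfrak X$ maps onto
$R\otimes\Cl_K$. This settles the case. From now on we assume that $\bar\chi$
is trivial on the decomposition group at $p$.

\emph{A presentation with a row at $p$.} The Euler factor at $p$ is a zero
divisor at finite level. We deal with it by means of an auxiliary prime, an
idea that we take from \cite{BBDS,DKS}. Fix $k\ge1$ such that
$k'=k-\ord_p\#G$ is positive. The field cut out by $\bar\chi$ is unramified
at $p$, so it is linearly disjoint from $\Q(\mu_{p^k},p^{1/p})$. By
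Chebotarev's theorem there is a prime $q\nmid n$ such that
$\bar\chi(\sigma_q)\ne1$, $q\equiv1\bmod p^k$, and $p$ is not a $p$-th power
modulo $q$. The order of $p$ modulo $q$ is then divisible by $p^k$.

Let $m$ be $q$ times the part of $n$ prime to $p$, and let $\Lambda$ be the
local factor of $\Lambda_m$ belonging to $R$. Since $1-\sigma_q^{-1}$ is a
unit of $R$, removing $q$ from the base does not change the cohomology of
$R$. For the same reason, adding $q$ to the level multiplies the images of
$z_{n_J}$ and $t_{n_J,\ell}$ by a unit.

We have $\Lambda=\Lambda_0[[a_p]]$, where $\Lambda_0$ is a local factor of
$\Z_p[G_m]$ and $a_p$ generates $\fa_p$. The element $b_p=1-\sigma_p^{-1}$ of
$\Lambda_0$ is neither zero nor a unit. So the ideal $(a_p,b_p)$ is not
principal.

The cohomology of $\Q_p$ with coefficients in the residue field has
dimensions $0,2,1$. Hence $\RG(\Q_p,\Lambda)=[\Lambda^2\xrightarrow{u_p}\Lambda]$.
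We may arrange that the morphism to $D_p(\Lambda)$ is the reduction map in
degree $2$. Then $u_p=b_pv_p+a_p\phi_p$, where $v_p$ lifts the morphism in
degree $1$. As the morphism is bijective on $H^2$, the image of $u_p$ is
$(a_p,b_p)$. Since this ideal needs two generators, $v_p$ and $\phi_p$ form a
basis of the dual of $\Lambda^2$.

We pull these forms back to $P$. As in the proof of Theorem~\ref{thm:main},
we discard the $\ell\in S$ with $\fa_\ell=\Lambda$. There is at least one,
since $\bar\chi\ne1$. Let $\Sigma$ be the set of remaining primes of $S$,
including $p$. The residue morphism for $\Sigma$ is surjective on $H^2$,
because $q\notin\Sigma$. So the proof of Proposition~\ref{prop:rows} presents
$\mathcal P$ in the form of Proposition~\ref{prop:algebra}, with the forms
just chosen at $p$. We again arrange that $w_\emptyset=z$.

\emph{The generators.} If $p\notin J$ and $\ell\ne p$, the generators are
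identified by \eqref{eq:key}.

Next let $\ell=p$. By global duality, $\mathfrak X$ is the second cohomology
of the fibre of $\RG(\Z[1/p],R)\to\RG(\Q_p,R)$. Since $v_p,\phi_p$ is a
basis, this fibre is obtained from the complex in the proof of
Proposition~\ref{prop:algebra} by replacing $M_p$ with $R^2$. The computation
of minors made there, now without columns at $p$, gives
$$
\Fitt\mathfrak X=\sum_{p\notin J}\fn_J\,\phi_p(w_{J\cup p}).
$$

Finally let $p\in J$. Apply \eqref{eq:key} to $J-p$, and use \eqref{eq:w} and
Proposition~\ref{prop:cocycles}(iii). We find that $b_p$ kills
$$
w_J-z_{m_J}\in P/\fa_JP\qquad\text{and}\qquad
\phi_\ell(w_{J\cup\ell})+t_{m_J,\ell}\in\Lambda/\fa_J .
$$
The ring $\Lambda/\fa_J$ is a factor of $\Z_p[G_{m_J}]$. In it, the
annihilator of $b_p$ is generated by the sum of the elements of
$\langle\sigma_p\rangle$. Since $q\mid m_J$, the image of this sum in
$R/\fa_JR$ is divisible by $p^{k'}$.

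It follows that the formula for the Fitting ideal holds modulo $p^{k'}R$. The
module $H=H^1(\Z[1/n],R)$ is saturated in $P\otimes R$, so we also get
$\Cr(\mathcal P)+p^{k'}H=\mathcal C+p^{k'}H$. None of these modules and
ideals depends on $q$. We conclude by letting $k$ tend to infinity.
\end{proof}

The hypothesis $\bar\chi\ne1$ cannot be dropped, even if one replaces
$\mathcal C$ by $\mathcal C\cap E$.

\begin{prop}\label{prop:trivial}
Let $K$ be the compositum of $r>2p+1$ cyclic fields of degree $p$ with
distinct prime conductors, and let $R=\Z_p[G]$. Then
$\Cr(\mathcal P)\subset pE$ and $\Fitt_R(R\otimes\Cl_K)\subset pR$. However,
$\mathcal C\cap E\not\subset pE$, and $h(\mathcal C\cap E)\not\subset pR$ for
some linear form $h$ on $E$.
\end{prop}
\begin{proof}
The Galois group of the maximal pro-$p$ extension of $\Q$ unramified outside
the $r$ conductors is generated by $r$ inertia elements, subject to $r$
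relations \cite[\S11]{Ko}. Let $\Gamma$ be its quotient by the $p$-th powers
of these elements, and let $\Phi$ be the Frattini subgroup of $\Gamma$. Then
$\Gamma/\Phi=G$, and $\Phi$ belongs to an unramified extension of $K$. As
$\Gamma$ has at most $2r$ relations, $\Phi/\Phi^p[\Phi,\Gamma]$ has dimension
at least $\binom r2-r$. So $R\otimes\Cl_K$ needs $s\ge\binom r2-r>r(p-1)$
generators over $R$.

Let $\fm$ be the maximal ideal of $R$. We have
$\fm^{r(p-1)+1}\subset pR$. In a minimal resolution of $\mathcal P$, all
minors of size $s$ therefore lie in $pR$. This proves the first two
inclusions.

Let $K_1$ be one of the cyclic fields, $\ell$ its conductor and $\sigma$ a
generator of its Galois group. Put
$\eta=N_{\Q(\zeta_\ell)/K_1}(1-\zeta_\ell)$, so that
$\eta^{\sigma-1}\in\mathcal C\cap E$. Since $\eta$ generates the ramified
prime, $\eta^{\sigma-1}$ has nonzero class in
$H^1(\langle\sigma\rangle,\OO_{K_1}^\times)$. This group is killed by $p$, so
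$\eta^{\sigma-1}$ is not a $p$-th power in $K_1$. It is not one in $K$
either, because $K/K_1$ is Galois and $\mu_p\not\subset K$. Some $\Z_p$-linear
form on $E$ therefore takes a unit value on it, and the associated $R$-linear
form is the required $h$.
\end{proof}

\end{document}
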